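\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CT}{\mathcal T}
\newcommand{\mb}{\mathbf}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PSL}{\mathrm{PSL}}
\numberwithin{equation}{section}

\begin{document}

\title{The 1-loop invariant from the ideal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimofte and Garoufalidis attached a number, the 1-loop invariant, to a solution of the gluing equations of an ideally triangulated 3-manifold with torus boundary. They proved that it is independent of all auxiliary choices and is preserved by 2--3 moves. We give a short proof, valid for every representation that the triangulation supports. We write the invariant as a Jacobian divided by a product of differences of ideal vertices. The effect of a change of flattening is measured by a homology class on the boundary torus, and a 2--3 move multiplies numerator and denominator by the same square. The proof uses neither the symplectic property of the Neumann--Zagier matrices, nor Ptolemy coordinates, nor Reidemeister torsion.
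\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Gluing equations and asymptotics}

The Kashaev invariant of a hyperbolic knot is expected to have an asymptotic expansion that begins with the complex volume. Dimofte and Garoufalidis \cite{DG} proposed formulas for the later terms, built from Thurston's gluing equations. The first of these terms is given by their \emph{1-loop invariant}, the product of a determinant and a monomial in the shapes. Each factor depends on a triangulation and on several further choices, and the main theorems of \cite{DG} establish the invariance of the product. We derive those theorems from two elementary identities, one for the differential of a cross-ratio and one for the derivative of a M\"obius transformation.

\subsection{Shapes and choices}

Throughout, $M$ is a compact, connected, oriented 3-manifold whose boundary is a torus, and $(\mu,\lambda)$ is a basis of $H_1(\partial M;\BZ)$. An ideal triangulation $\CT$ of $M$ with $N$ tetrahedra has $N$ edges.

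Fix a representation $\rho:\pi_1(M)\to\PSL(2,\BC)$ and a \emph{framing} $p$, that is, a $\rho$-equivariant map from the ideal vertices of the universal cover to $\BC P^1$. We call $\CT$ \emph{regular} if $p$ takes different values at the two ends of every lifted edge. Cross-ratios then give each tetrahedron shapes
\[
z,\qquad z'=1/(1-z),\qquad z''=1-1/z,
\]
which solve the edge equations. By the developing map, every solution in $\BC\setminus\{0,1\}$ arises in this way. We call $\rho$ \emph{parabolic} if it sends every peripheral element to a parabolic element or the identity. The discrete faithful representation $\rho_0$ of a hyperbolic $M$ is parabolic and has a unique framing.

The 1-loop invariant involves four choices:
\begin{enumerate}
\item a quad type, which says which shape of each tetrahedron is called $z$;
\item an edge, whose equation is omitted;
\item a normal curve on $\partial M$ representing $\mu$;
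\item a flattening $(f,f',f'')\in\BZ^{3N}$, recalled in Section~\ref{sub.weights}.
\end{enumerate}
Write the logarithmic gluing equations of the remaining $N-1$ edges and of $\mu$, and eliminate $\log z_j'$ using $z_jz_j'z_j''=-1$. The coefficients of $\log z_j$ and $\log z_j''$ form the $N\times N$ Neumann--Zagier matrices $\mb A$ and $\mb B$.

\begin{definition}[\cite{DG}]
The \emph{1-loop invariant} of a regular triangulation is
\begin{equation}\label{eq.tau}
\tau_\CT=\pm\frac12\det\big(\mb A\diag(z'')+\mb B\diag(z)^{-1}\big)
\prod_{j=1}^N z_j^{f_j''}(z_j'')^{-f_j}\ \in\ \BC/\{\pm1\}.
\end{equation}
\end{definition}

\subsection{The invariance theorems}

In Section~\ref{sec.inv} we prove the following, for any $(\rho,p)$.

\begin{theorem}\label{thm.choices}
The value of $\tau_\CT$ does not depend on the choices \textup{(1)--(4)}.
\end{theorem}

\begin{theorem}\label{thm.23}
If two regular triangulations $\CT$ and $\wt\CT$ differ by a 2--3 move, then $\tau_\CT=\tau_{\wt\CT}$.
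\end{theorem}

For $\rho_0$ these are Theorems 1.3 and 1.4 of \cite{DG}, and for general $\rho$ they are Theorem 4.1 there. Keeping $p$ fixed amounts to matching the shapes across the move, as is done in \cite{DG}.

The same method handles 0--2 moves. In Section~\ref{sec.top} we combine this with a known connectivity theorem and recover the following, which includes the topological invariant of \cite[Prop.~1.7]{DG}.

\begin{corollary}\label{cor.top}
If $p$ has infinite image, then $\tau_\CT$ is the same for all regular triangulations. In particular, for hyperbolic $M$ its value at $\rho_0$ is a topological invariant of $(M,\mu)$.
\end{corollary}

\subsection{Earlier work}

The proof in \cite{DG} follows $\mb A$, $\mb B$ and the shapes through each change. For flattenings it needs the symplectic theorem of Neumann and Zagier \cite{NZ}, a lemma producing a quad type with $\det\mb B\ne0$, and a symplectic completion of $(\mb A\ \mb B)$. Siejakowski \cite{Si} rewrote \eqref{eq.tau} symmetrically in the three shapes. Yoon \cite{Yo} expressed the invariant at $\rho_0$ through a Jacobian of sign-deformed Ptolemy equations, in which the flattening cancels. Garoufalidis and Yoon \cite{GY} noted that such a Jacobian can be shown to be invariant under 2--3 moves. Pandey and Wong \cite{PW} proved invariance under 0--2 moves, and Corollary~\ref{cor.top} is due to Kalelkar, Schleimer and Segerman \cite{KSS}, building on \cite{DG,PW}. Recently Ming and Wu \cite{MW} identified $\tau_\CT$ with the adjoint Reidemeister torsion of a hyperbolic $M$, by comparing based chain complexes. That deeper theorem is neither used nor reproved here.

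The differential $\theta$ of Lemma~\ref{lem.theta} comes from Kashaev, Korepanov and Martyushev \cite{KKM}, who used it to construct torsion invariants by Pachner moves. The five-point calculation in Section~\ref{sub.23} is a pentagon relation of their kind. What we add is that the flattening supplies exactly the factor needed to normalize this relation, together with a homological proof that the choice of flattening is irrelevant. Both rest on formula \eqref{eq.main}, which is close in spirit to Yoon's but needs no lift of $\rho$ and no Ptolemy coordinates.

\section{Angles and ideal vertices}\label{sec.mech}

\subsection{Weights and flattenings}\label{sub.weights}

A \emph{wedge} is one of the $6N$ edges of the tetrahedra before gluing. Every wedge lies on an edge of $\CT$, and gives two \emph{corners} in the induced triangulation of $\partial M$. A \emph{normal curve} is an oriented essential simple closed curve on $\partial M$ that meets the triangles in arcs cutting off corners.

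A \emph{weight with sum $\sigma$} is a function $x$ from wedges to an abelian group, equal on opposite wedges, whose three values in each tetrahedron add up to $\sigma$. For an edge $e$, let $x(e)$ be the sum of $x$ over the wedges on $e$. Then
\begin{equation}\label{eq.total}
\sum_e x(e)=2N\sigma .
\end{equation}
For a normal curve $\gamma$, let $x(\gamma)$ be the sum of $x$ over the corners that it cuts off, with sign $+$ on its left and $-$ on its right. We use two kinds of weight.
\begin{itemize}
\item A \emph{flattening} is an integer weight $f$ with sum $1$ such that $f(e)=2$ for every edge, $f(\mu)=0$, and, unless $\rho$ is parabolic, $f(\lambda)=0$. Flattenings exist \cite[Lem.~6.1]{Ne}.
\item The logarithmic differentials of the shapes form a weight $\omega$ with sum $0$. Its values are covectors on the shape space $(\BC\setminus\{0,1\})^N$ at the given solution.
\end{itemize}

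The next lemma is the usual combinatorial Gauss--Bonnet formula.

\begin{lemma}\label{lem.GB}
If $\gamma$ and $\gamma'$ are homologous normal curves, then $x(\gamma)-x(\gamma')$ is an integer combination of the terms $x(e)-2\sigma$.
\end{lemma}

\begin{proof}
Lift the curves to disjoint closed curves in an infinite cyclic cover of $\partial M$, where they bound an annulus $R$. Its boundary cuts each triangle into one \emph{middle} piece, which meets three sides, and pieces which meet two. If $R$ contains $k$ vertices and $n$ middle pieces, its Euler characteristic is $k-n/2$, so $n=2k$. The signed number of arcs of $\partial R$ cutting off a corner is the indicator of $R$ at the vertex minus its indicator on the middle piece. Hence $x(\partial R)$ is the sum of $x(e)$ over the $k$ edge ends in $R$, minus $n\sigma=2k\sigma$.
\end{proof}

\subsection{A single tetrahedron}

The image of $p$ is countable, so after a conjugation we may assume that it lies in $\BC$. Lift a tetrahedron $\Delta$, let $p_0,\dots,p_3$ be the images of its vertices in positive order, and put $p_{ij}=p_i-p_j$. For an even permutation $(i,j,k,l)$, the shape of the wedge $ij$ is
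\begin{equation}\label{eq.cross}
z_{ij}=\frac{p_{ik}/p_{jk}}{p_{il}/p_{jl}},
\qquad (z,z',z'')=(z_{01},z_{02},z_{03}).
\end{equation}

\begin{lemma}[\cite{KKM}]\label{lem.theta}
As the four points vary,
\[
d\log z_{ij}=p_{ij}p_{kl}\,\theta_\Delta,\qquad\text{where}\quad
\theta_\Delta=\sum_{r}\frac{dp_r}{\prod_{s\ne r}p_{rs}} .
\]
\end{lemma}

\begin{proof}
The coefficient of $dp_i$ on the left is $1/p_{ik}-1/p_{il}=p_{kl}/(p_{ik}p_{il})$, as on the right. Both sides are unchanged by the double transpositions of $(i,j,k,l)$, so all coefficients agree.
\end{proof}

Thus $\theta_\Delta$ is a nonzero covector on the space of shapes of $\Delta$. It depends on the lift, but not on the numbering of the vertices.

\subsection{A formula for the invariant}

Choose a lift of every tetrahedron. For a wedge $a$, let $p_a$ be the difference of the values of $p$ at its ends. With $e_1,\dots,e_{N-1}$ the retained edges, define $J$ and $P_f$, up to sign, by
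\[
\omega(e_1)\wedge\dots\wedge\omega(e_{N-1})\wedge\omega(\mu)=J\bigwedge_\Delta\theta_\Delta,
\qquad
P_f=\prod_{\text{wedges }a}p_a^{\,f(a)} .
\]

\begin{proposition}
For any choice of lifts,
\begin{equation}\label{eq.main}
\tau_\CT=\pm\frac{J}{2P_f}.
\end{equation}
\end{proposition}

\begin{proof}
In each tetrahedron put $u=p_{02}p_{13}$. By \eqref{eq.cross}, $p_{01}p_{23}=uz''$ and $p_{03}p_{12}=uz^{-1}$. Lemma~\ref{lem.theta} gives $d\log z=uz''\theta_\Delta$ and $d\log z''=uz^{-1}\theta_\Delta$, so $J$ is $\pm\prod_\Delta u$ times the determinant in \eqref{eq.tau}. The tetrahedron contributes
\[
\pm(uz'')^{f}u^{f'}(uz^{-1})^{f''}=\pm u\,(z'')^{f}z^{-f''}
\]
to $P_f$. The factors $u$ cancel in the quotient.
\end{proof}

\section{Proof of invariance}\label{sec.inv}

\subsection{Independence of the quad type, the edge and the path}

The right side of \eqref{eq.main} makes no reference to a quad type. By \eqref{eq.total} we have $\sum_e\omega(e)=0$, so omitting another edge changes $J$ by at most a sign. By Lemma~\ref{lem.GB}, another path for $\mu$ changes $\omega(\mu)$ by a combination of the $\omega(e)$, which does not affect $J$. The same lemma shows that the conditions on $f(\mu)$ and $f(\lambda)$ do not depend on the paths.

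\subsection{Independence of the flattening}

Let $g=f-\hat f$ be the difference of two flattenings. Join the center of every triangle of $\partial M$ to its vertices by directed \emph{spokes}, one for each corner $c$, and form the 1-chain
\[
\kappa=\sum_c g(c)\,c .
\]
It is a cycle, because $g$ adds up to zero in each triangle and around each vertex. A normal curve $\gamma$ can be drawn so that each of its arcs crosses only the spoke of the corner that it cuts off. Therefore $\kappa\cdot\gamma=\pm g(\gamma)$.

Choose a lift of every edge $e$, and let $p_e$ be the difference of the values of $p$ at its ends. For a wedge $a$ on $e$, let $h_a\in\pi_1(M)$ carry this lift to the edge $a$ of the lifted tetrahedron. The two corners $c,\bar c$ of $a$ correspond to the two ends of the lift of $e$. Let $r(c)$ and $r(\bar c)$ be the derivatives of $\rho(h_a)$ at the images of these ends under $p$. Every M\"obius transformation $h$ satisfies
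\[
(h(s)-h(t))^2=h'(s)\,h'(t)\,(s-t)^2,
\]
so $p_a^2=p_e^2\,r(c)\,r(\bar c)$. Since $g(e)=0$ for all $e$, we get
\begin{equation}\label{eq.ratio}
\big(P_f/P_{\hat f}\big)^2=\prod_a p_a^{\,2g(a)}=\prod_c r(c)^{g(c)} .
\end{equation}

Along a closed path of spokes, the elements $h_a^{\pm1}$ compose to the peripheral deck transformation of that path. By the chain rule, the numbers $r(c)^{\pm1}$ multiply to the derivative of its image under $\rho$ at the fixed point given by $p$. This derivative is a character $\chi:H_1(\partial M;\BZ)\to\BC^*$, so \eqref{eq.ratio} equals $\chi([\kappa])$.

If $\rho$ is parabolic, then $\chi$ is trivial. Otherwise $\kappa\cdot\mu=\kappa\cdot\lambda=0$, and so $[\kappa]=0$. In both cases $P_f=\pm P_{\hat f}$. This proves Theorem~\ref{thm.choices}.\qed

\subsection{The 2--3 move}\label{sub.23}

Lift the bipyramid of the move and number its vertices $0,\dots,4$, with apexes $0$ and $4$. By regularity the points $p_0,\dots,p_4$ are distinct. Let $\Delta_i$ be the tetrahedron that misses the vertex $i$, and write $\theta_i=\theta_{\Delta_i}$. The move replaces $\Delta_0,\Delta_4$ in $\CT$ by $\Delta_1,\Delta_2,\Delta_3$ in $\wt\CT$, around the new edge $e_0=04$. We use these five lifts, common lifts of the other tetrahedra, and a common omitted edge. We will show that
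\begin{equation}\label{eq.goal}
\wt P_{\tilde f}=\pm p_{04}^2\,P_f,\qquad \wt J=\pm p_{04}^2\,J .
\end{equation}

Say that weights $x$ on $\CT$ and $\tilde x$ on $\wt\CT$, with the same sum $\sigma$, \emph{match} if they agree outside the bipyramid and give the same total to each of its nine outer edges. Then $x(e)=\tilde x(e)$ for all old edges. The same holds for $\mu$ and $\lambda$, if we draw them as follows. The bipyramid meets $\partial M$ in two triangles and three quadrilaterals. Make the curves normal with these five polygons regarded as single cells. An arc that cuts off one corner of a polygon, drawn close to that corner, contributes plus or minus the total there. An arc that joins opposite sides of a quadrilateral contributes the totals at the two corners on its left minus $\sigma$, whichever diagonal is present.

\smallskip
\emph{The monomial.} Take a flattening $\tilde f$ of $\wt\CT$, and write $\tilde f_i$ for its restriction to $\Delta_i$. Define $f$ on $\Delta_0$ and $\Delta_4$ by matching the totals at the six outer edges through the apexes, and put $f=\tilde f$ elsewhere. The sum of $f$ at either apex is $3-\tilde f(e_0)=1$. The edge $12$ is opposite to $03$ in $\Delta_4$ and to $34$ in $\Delta_0$, so its total for $f$ is
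\[
\sum_{i=1,2}\big(\tilde f_i(03)+\tilde f_i(34)\big)
=2-\tilde f_1(04)-\tilde f_2(04)=\tilde f_3(04)=\tilde f_3(12).
\]
The edges $13$ and $23$ are alike. Thus $f$ matches $\tilde f$, and so it is a flattening. The nine outer edges contribute equally to $P_f$ and $\wt P_{\tilde f}$, and $e_0$ contributes $p_{04}^2$. This is the first half of \eqref{eq.goal}.

\smallskip
\emph{The Jacobian.} The shapes of $\Delta_0$ and $\Delta_4$ determine the five points up to a M\"obius transformation. This gives a map $\iota$ from the shape space of $\CT$ to that of $\wt\CT$, defined near our solution. By \eqref{eq.cross}, the product of the shapes at an edge of the bipyramid telescopes. Hence $\iota^*\tilde\omega$ matches $\omega$, and $\iota^*\tilde\omega(e_0)=0$. Moreover, as the five points vary, the formula for $\theta$ reads
\[
\theta_i=\sum_{r=0}^4\frac{(p_r-p_i)\,dp_r}{\prod_{s\ne r}p_{rs}}=\alpha-p_i\beta,
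\]
with $\alpha$ and $\beta$ independent of $i$. Therefore
\begin{equation}\label{eq.pentagon}
\theta_i\wedge\theta_j=p_{ij}\,\alpha\wedge\beta .
\end{equation}

Let $\Theta$ be the exterior product of the $\theta_\Delta$ outside the bipyramid. Let $\Omega$ be the exterior product of the values of $\tilde\omega$ on $\mu$ and on the retained old edges. On the shape space of $\wt\CT$, the coefficient of $\theta_3$ in $\tilde\omega(e_0)$ is $\pm p_{04}p_{12}$, so
\[
\tilde\omega(e_0)\wedge\Omega
=\pm\wt J\,\theta_1\wedge\theta_2\wedge\theta_3\wedge\Theta
=\pm\frac{\wt J}{p_{04}p_{12}}\;\tilde\omega(e_0)\wedge\theta_1\wedge\theta_2\wedge\Theta .
\]
We may cancel $\tilde\omega(e_0)$ after restricting to its kernel, which contains the image of $d\iota$. Pulling back by $\iota$ and using \eqref{eq.pentagon}, we find
\[
J\,\theta_0\wedge\theta_4\wedge\Theta=\pm\iota^*\Omega
=\pm\frac{\wt J}{p_{04}p_{12}}\,\iota^*(\theta_1\wedge\theta_2\wedge\Theta)
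=\pm\frac{\wt J}{p_{04}^2}\,\theta_0\wedge\theta_4\wedge\Theta .
\]
This is the second half of \eqref{eq.goal}. Theorem~\ref{thm.23} now follows from \eqref{eq.main}.\qed

\subsection{Example: $\mb{4_1}$}

The figure-eight knot shows the role of the longitude. In the conventions of \cite[Secs.~2.6, 4.6]{DG}, its two shapes satisfy $zwz''=-m^2$ and $zww''=-m^{-2}$, where $m$ is the meridian eigenvalue. The integer weights with sum $1$ that obey the edge and meridian conditions are $(a,b,1-a-b;\,b,a,1-a-b)$, and they have $f(\lambda)=2(b-a)$. The monomial in \eqref{eq.tau} is
\[
zw\,(zwz'')^{-a}(zww'')^{-b}=\pm zw\,m^{f(\lambda)} .
\]
It is independent of $f$ if $m^2=1$, or once we impose $f(\lambda)=0$, as \eqref{eq.ratio} predicts.

\section{Independence of the triangulation}\label{sec.top}

This section is needed only for Corollary~\ref{cor.top}.

\subsection{The 0--2 move}

This move opens $\CT$ along two triangles $023$ and $123$ that meet at an edge $e=23$, and inserts two tetrahedra $\Delta_\pm$. Both have vertices $0,1,2,3$, in positive order for $\Delta_+$ and negative order for $\Delta_-$, and they are glued along $012$ and $013$. There is a new edge $e_0=01$, and $e$ splits into two edges $e_\pm$, carrying the wedges $23$ of $\Delta_\pm$.

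\begin{proposition}\label{prop.02}
If two regular triangulations $\CT$ and $\wt\CT$ differ by a 0--2 move, then $\tau_\CT=\tau_{\wt\CT}$.
\end{proposition}

\begin{proof}
Lift $\Delta_+$ and $\Delta_-$ together. Omit $e$ in $\CT$ and $e_-$ in $\wt\CT$. Lead $\mu$ and $\lambda$ through the new tetrahedra by turning around the edges $02,03,12,13$. For any weight, the new tetrahedra then contribute to these curves, and to the old edges other than $e$, only through the \emph{pair sums} $x_+(02)+x_-(02)$ and $x_+(03)+x_-(03)$. To $e_+$ they contribute $x_+(01)$ and possibly pair sums.

Extend a flattening $f$ of $\CT$ by giving the wedges $(01,02,03)$ the weights $(k,0,1-k)$ in $\Delta_+$ and $(2-k,0,k-1)$ in $\Delta_-$. The pair sums vanish and $\tilde f(e_0)=2$. Choose $k$ so that $\tilde f(e_+)=2$. Then $\tilde f(e_-)=2$ by \eqref{eq.total}, so $\tilde f$ is a flattening. With $v=p_{01}p_{23}$, we have $\wt P_{\tilde f}=\pm v^2P_f$.

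By Lemma~\ref{lem.theta}, the pair sums of $\tilde\omega$ are multiples of $\tilde\omega(e_0)=v(\theta_+-\theta_-)$. Modulo this covector, $\tilde\omega(e_+)$ is $v\theta_+$ plus terms from the old tetrahedra, and the other $N$ factors defining $\wt J$ are those defining $J$. Hence $\wt J=\pm v^2J$, and \eqref{eq.main} applies.
\end{proof}

\subsection{Connecting regular triangulations}

Kalelkar, Schleimer and Segerman \cite{KSS} prove the following. Let $L$ be a $\pi_1(M)$-equivariant labelling of the boundary components of the universal cover, with infinite image. Then the ideal triangulations in which no lifted edge has equal labels at its ends form a nonempty set, and this set is connected by 2--3 moves, 0--2 moves and their inverses.

Take $L=p$. Theorems~\ref{thm.choices} and~\ref{thm.23} and Proposition~\ref{prop.02} then give the first claim of Corollary~\ref{cor.top}. The framing of $\rho_0$ has infinite image, so the second claim follows by Mostow rigidity.\qed

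\smallskip
The invariant of \cite[Prop.~1.7]{DG} involves only the canonical triangulations obtained from the Epstein--Penner decomposition. For those, one can replace \cite{KSS} by the older fact, drawn from convex geometry, that they are related by 2--3 and 0--2 moves \cite[Sec.~6]{GHRS}.

\end{document}
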